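\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Products with Arc-Like Continua]{A Fixed Point Theorem for
  Products with Arc-Like Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the product of the pseudo-arc with any continuum having
  the fixed point property has the fixed point property. This answers a
  question of \L{}ysko from 1983. More generally, multiplication by an
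  arc-like continuum preserves the fixed point property of continua if
  and only if that continuum contains no arc.

  The proof shows that every map from the product of a continuum and an
  arc-like continuum to a one-dimensional compactum without arcs
  depends on only one variable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{{}}
\label{sec:introa}

A compactum is a compact metric space, and a continuum is a nonempty
connected compactum. It is nondegenerate if it has more than one point.
Maps are continuous, dimension means covering dimension, and an arc is a
space homeomorphic to~$[0,1]$. A space has the fixed point property if
each of its self-maps has a fixed point.

A continuum~$Y$ is arc-like, or chainable, if for every $\epsilon>0$
there is a map $Y\to[0,1]$ whose fibers have diameter less
than~$\epsilon$. Such a continuum has dimension at most one, its
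subcontinua are arc-like, and it has the fixed point
property~\cite{Hamilton}. The pseudo-arc~$P$ is the nondegenerate
arc-like continuum in which any two subcontinua are disjoint or nested.
It is unique up to homeomorphism~\cite{Bing} and contains no arc.

A continuous image of an arc-like continuum is called weakly chainable.
Let $\W$ be the class of continua~$Y$ which are limits, in the Hausdorff
metric, of weakly chainable subcontinua of~$Y$. Besides the arc-like
continua, this class contains the arcwise connected continua, since a
connected finite union of arcs is an image of~$[0,1]$. It also contains
the circle-like continua, such as the pseudo-circle, since their proper
subcontinua are arc-like.

For a map $g:X\times Y\to Z$ write $g_x=g(x,-)$. We say that $g$ depends
on only one variable if it factors through the projection to~$X$ or
through the projection to~$Y$.

\subsection{{}}
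\label{sec:introb}

\L{}ysko asked whether there is a continuum~$X$ with the fixed point
property such that $X\times P$ does not have it. This is Problem~42 in
the list of Lewis~\cite{LewisProblems}, reprinted in~\cite{Pearl}. There
is no such continuum, and one can say exactly which one-dimensional
members of~$\W$ behave like~$P$, cf.~Section~\ref{sec:fixed}.

\begin{thm}
  \label{thm:main}
  For a continuum $Y\in\W$ of dimension at most one the following are
  equivalent.
  \begin{enumerate}
  \item For every continuum~$X$ with the fixed point property,
    $X\times Y$ has the fixed point property.
  \item The continuum~$Y$ has the fixed point property and contains no
    arc.
  \end{enumerate}
\end{thm}

\begin{cor}
  \label{cor:pseudoarc}
  If a continuum~$X$ has the fixed point property, then so has
  $X\times Y$ for every arc-like continuum~$Y$ without arcs. In
  particular, $X\times P$ has the fixed point property.
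\end{cor}

Nothing is assumed about the dimension, the shape or the local structure
of~$X$.

\subsection{{}}
\label{sec:introc}

Theorem~\ref{thm:main} comes from a description of all maps on such
products, cf.~Section~\ref{sec:products}.

\begin{thm}
  \label{thm:onevariable}
  Let $X$ be a continuum, let $Y\in\W$ and let $Z$ be a compactum of
  dimension at most one which contains no arc. Then every map
  $X\times Y\to Z$ depends on only one variable.
\end{thm}

Neither condition on~$Z$ can be omitted, cf.~Example~\ref{exmp:sharp}.
We do not know whether the condition $Y\in\W$ can be omitted from
Theorems~\ref{thm:main} and~\ref{thm:onevariable}.

Two maps $Y\to Z$ are called pseudo-homotopic if they have the form
$g_{x_0}$ and~$g_{x_1}$ for some continuum~$X$ and some map
$g:X\times Y\to Z$.

\begin{cor}
  \label{cor:pseudohomotopy}
  Let $Y$ and~$Z$ be as in Theorem~\ref{thm:onevariable}, for instance
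  $Y=Z=P$. Two pseudo-homotopic maps $Y\to Z$ are equal or are both
  constant. Every nondegenerate continuum in the space of maps
  $Y\to Z$, with the uniform metric, consists of constant maps.
\end{cor}

\subsection{{}}
\label{sec:introd}

Arcs enter through the following result, which is proved in
Section~\ref{sec:arcs}. Here $Z$ is allowed to contain arcs.

\begin{thm}
  \label{thm:arcs}
  Let $X$ be a continuum, $Y$ an arc-like continuum, $Z$ a compactum of
  dimension at most one and $g:X\times Y\to Z$ a map. Let
  $x_0,x_1\in X$ and suppose that $g_{x_0}$ is not constant. Then every
  point of $g_{x_0}(Y)\setminus g_{x_1}(Y)$ lies on an arc
  in~$g_{x_0}(Y)$.
\end{thm}

We approximate $g$ by maps from a square to trees. The points of an arc
in such a tree give nested separators of the square. After the second
coordinate has been replaced by its image under a map $Y\to[0,1]$ with
small fibers, two separators of almost the same width are forced to
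have an approximate coincidence. This bounds the oscillation of the arc
independently of the approximation. A limit of suitable pieces of these
arcs is therefore locally connected.

\subsection{{}}
\label{sec:introe}

The question whether products inherit the fixed point property goes
back to Kuratowski~\cite{Kuratowski}. It has a negative answer already
when one factor is an arc. Knill~\cite{Knill} constructed a
continuum~$X$ with the fixed point property such that $X\times[0,1]$
does not have it, and Lopez~\cite{Lopez} found a polyhedron of this
kind. Knill's example is what we use for the necessity of the condition
on arcs in Theorem~\ref{thm:main}. In the positive direction,
Dyer~\cite{Dyer} proved that a product has the fixed point property if
all its factors are arc-like.

Several special cases of Theorem~\ref{thm:onevariable} are known under
injectivity assumptions. Bellamy and \L{}ysko~\cite{BellamyLysko} showed
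that a homeomorphism of $P\times P$ is a product of homeomorphisms up to
an exchange of the factors. This was extended to arbitrary powers of~$P$
by Bellamy and Kennedy~\cite{BellamyKennedy}, and to embeddings of
$P\times P$ in itself by Chac\'on-Tirado, Illanes and Leonel~\cite{CIL}.

Lewis~\cite{LewisGroup} proved that the homeomorphism group of~$P$
contains no nondegenerate continuum. Sobolewski~\cite{Sobolewski} showed
that the arc is the only nondegenerate arc-like continuum whose identity
is pseudo-homotopic to a constant. The closest earlier result known to
us is due to Illanes~\cite{Illanes}: an injective self-map of~$P$ is
pseudo-homotopic only to itself. The coordinates of a self-map of
$X\times P$ need not be injective on any slice, so these results do not
apply to \L{}ysko's question, and we do not use them.

Approximation of one-dimensional compacta by graphs and lifting to
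covering trees are classical techniques. The crossing argument in
Lemma~\ref{lem:coincidence} is a relative of the one which shows that
arc-like continua have span zero, cf.~Lelek~\cite{Lelek}.

\section{Separators in the Square}
\label{sec:separators}

We use the following standard facts on continua, for which
see~\cite[Chapters~IV, V and~VIII]{Nadler}.
\begin{itemize}
\item[(C1)] The subcontinua of a compactum form a compact space in the
  Hausdorff metric.
\item[(C2)] If $B$ is a proper subcontinuum of a continuum~$Y$, then
  every neighborhood of~$B$ in~$Y$ contains a continuum which properly
  contains~$B$.
\item[(C3)] A continuum which, for every $\epsilon>0$, is a finite union
  of continua of diameter at most~$\epsilon$ is locally connected
  (Sierpi\'nski), and hence arcwise connected.
\end{itemize}
We also need two classical facts from plane topology.
\begin{itemize}
\item[(P1)] If a square is the union of two continua, then their
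  intersection is connected.
\item[(P2)] In a closed rectangle, a continuum meeting both vertical
  sides intersects every continuum meeting both horizontal sides.
\end{itemize}
The last statement holds trivially if the rectangle degenerates to a
segment or to a point.

Let $D=[0,1]^2$, with projections $\pr_1$ and~$\pr_2$, left side
$L=\{0\}\times[0,1]$ and right side $R=\{1\}\times[0,1]$. Closures and
boundaries of subsets of~$D$ are taken relative to~$D$. By a tree we
mean a connected, simply connected, locally finite simplicial complex of
dimension at most one.

Let $T$ be a tree and let $G:D\to T$ be a map with $G(0,0)\ne G(0,1)$.
Let $\gamma:[0,1]\to T$ be an injective path from $G(0,0)$ to~$G(0,1)$.

\begin{lem}
  \label{lem:separators}
  There are continua $A_\tau,B_\tau\subseteq D$ for $0<\tau<1$ with the
  following properties.
  \begin{enumerate}
  \item One has $D=A_\tau\cup B_\tau$, and $F_\tau:=A_\tau\cap B_\tau$
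    is a continuum which meets~$L$.
  \item The map~$G$ takes the constant value $\gamma(\tau)$
    on~$F_\tau$.
  \item If $\sigma\le\tau$, then $A_\sigma\subseteq A_\tau$ and
    $B_\sigma\supseteq B_\tau$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $T_\tau$ be the component of $T\setminus\{\gamma(\tau)\}$ which
  contains~$\gamma(0)$. It is open and increases with~$\tau$. Its
  closure is $T_\tau\cup\{\gamma(\tau)\}$ and does not
  contain~$\gamma(1)$. Let $U_\tau$ be the component of $G^{-1}(T_\tau)$
  containing~$(0,0)$. Then $(0,1)\notin\overline{U_\tau}$, and we let
  $V_\tau$ be the component of $D\setminus\overline{U_\tau}$
  containing~$(0,1)$. Since $D$ is locally connected, $U_\tau$ and
  $V_\tau$ are open. Put
  \begin{displaymath}
    A_\tau:=D\setminus V_\tau,\qquad B_\tau:=\overline{V_\tau}.
  \end{displaymath}
  The sets $U_\tau$ increase with~$\tau$, so the sets $V_\tau$ decrease.
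  This gives~(3).

  Clearly $B_\tau$ is a continuum. The closed set~$A_\tau$ is the union
  of the continuum~$\overline{U_\tau}$ and the components of
  $D\setminus\overline{U_\tau}$ other than~$V_\tau$. Each of these
  components has a boundary point, and such a point lies
  in~$\overline{U_\tau}$. Hence $A_\tau$ is a continuum as well.
  By~(P1) the set~$F_\tau$ is connected. The segment~$L$ is covered by
  the closed sets $A_\tau$ and~$B_\tau$ and meets both, so it
  meets~$F_\tau$. This proves~(1).

  Finally, $F_\tau=\partial V_\tau$ is contained in~$\overline{U_\tau}$
  and is disjoint from the open set~$U_\tau$. As $U_\tau$ is closed
  in~$G^{-1}(T_\tau)$, every point of
  $\overline{U_\tau}\setminus U_\tau$ is mapped into
  $\overline{T_\tau}\setminus T_\tau=\{\gamma(\tau)\}$. This proves~(2).
\end{proof}

\section{Caps and Coincidences}
\label{sec:caps}

Fix a map $b:[0,1]\to[0,1]$.

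\begin{defn}
  \label{defn:cap}
  A \emph{cap} is a pair $(K,F)$ of continua $F\subseteq K\subseteq D$
  such that
  \begin{displaymath}
    K\cap R=\emptyset,\qquad \partial K\subseteq F,\qquad
    F\cap L\ne\emptyset .
  \end{displaymath}
  Its \emph{width} $w(K)\in[0,1]$ is the length of the
  interval~$b(\pr_2K)$.
\end{defn}

Let $(K,F)$ be a cap. If a horizontal line meets~$K$, then the rightmost
point of~$K$ on this line is not in~$R$. It therefore belongs
to~$\partial K$ and hence to~$F$. Since $F$ is connected and meets~$L$,
we obtain
\begin{equation}
  \label{eq:projections}
  \pr_2F=\pr_2K,\qquad \pr_1F=\pr_1K=[0,a]
\end{equation}
for some $a\ge0$.

\begin{lem}
  \label{lem:coincidence}
  Let $(K,F)$ and $(K',F')$ be caps with $K'\subseteq K$. Then there are
  points $(s,t)\in F$ and $(s,t')\in F'$, with the same first
  coordinate, such that
  \begin{displaymath}
    |b(t)-b(t')|\le w(K)-w(K').
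  \end{displaymath}
\end{lem}

\begin{proof}
  Put $J=b(\pr_2K)$, $J'=b(\pr_2K')$ and $[0,a]=\pr_1K$. Then
  $J'\subseteq J$, and the nearest point retraction $r:J\to J'$ moves
  points by at most $w(K)-w(K')$. The continua
  \begin{displaymath}
    C=\bigl\{\bigl(s,r(b(t))\bigr)\bigm|(s,t)\in F\bigr\},\qquad
    C'=\bigl\{\bigl(s,b(t')\bigr)\bigm|(s,t')\in F'\bigr\}
  \end{displaymath}
  lie in the rectangle $[0,a]\times J'$. By~\eqref{eq:projections} the
  first projects onto~$[0,a]$ and the second projects onto~$J'$. By~(P2)
  they intersect. A common point yields $(s,t)\in F$ and $(s,t')\in F'$
  with $r(b(t))=b(t')$, as required.
\end{proof}

We apply this to the separators of Section~\ref{sec:separators}, keeping
the notation introduced there.

\begin{prop}
  \label{prop:parameter}
  Let $0<\tau_0\le1$ and suppose that $\gamma(\tau)\notin G(R)$ for
  $0<\tau<\tau_0$. Then there is a nondecreasing, not necessarily
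  continuous, function
  \begin{displaymath}
    \theta:(0,\tau_0)\to[0,3]
  \end{displaymath}
  with the following property. Whenever
  $|\theta(\sigma)-\theta(\tau)|<1$, there are $s,t,t'\in[0,1]$ such
  that
  \begin{displaymath}
    G(s,t)=\gamma(\sigma),\qquad G(s,t')=\gamma(\tau),\qquad
    |b(t)-b(t')|\le|\theta(\sigma)-\theta(\tau)|.
  \end{displaymath}
\end{prop}

\begin{proof}
  Let $0<\tau<\tau_0$. By Lemma~\ref{lem:separators}(2) the segment~$R$
  misses~$F_\tau$. Being connected, it is disjoint from exactly one of
  $A_\tau$ and~$B_\tau$. These two closed sets cover~$D$, so the
  boundary of each is contained in~$F_\tau$. Thus $(A_\tau,F_\tau)$ is a
  cap in the first case and $(B_\tau,F_\tau)$ is a cap in the second.
  Define
  \begin{displaymath}
    \theta(\tau):=
    \begin{cases}
      w(A_\tau)&\text{if }A_\tau\cap R=\emptyset,\\
      3-w(B_\tau)&\text{if }B_\tau\cap R=\emptyset.
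    \end{cases}
  \end{displaymath}
  The values lie in~$[0,1]$ in the first case and in~$[2,3]$ in the
  second. By Lemma~\ref{lem:separators}(3) every parameter of the first
  kind precedes every parameter of the second kind, and $\theta$ is
  nondecreasing.

  If $|\theta(\sigma)-\theta(\tau)|<1$, then $\sigma$ and~$\tau$ are of
  the same kind. The corresponding caps are nested and their widths
  differ by $|\theta(\sigma)-\theta(\tau)|$. The assertion now follows
  from Lemma~\ref{lem:coincidence} and Lemma~\ref{lem:separators}(2).
\end{proof}

\section{Approximation by Trees}
\label{sec:approx}

Let $X$, $Y$, $Z$ and~$g$ be as in Theorem~\ref{thm:arcs}, and let
$x_0,x_1\in X$ and $y_0,y_1\in Y$. We regard each of $X$, $Y$ and~$Z$ as
a subset of the Hilbert cube $Q=\prod_{k\ge1}[0,2^{-k}]$, which is a
compact convex subset of~$\ell^2$.

\begin{lem}
  \label{lem:approx}
  There are trees~$T_n$ and maps $G_n:D\to T_n$ and $\kappa_n:T_n\to Q$,
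  $n\ge1$, such that the compositions $H_n=\kappa_n\circ G_n$ have the
  following properties.
  \begin{enumerate}
  \item For $j=0,1$ one has $H_n(0,j)\to g(x_0,y_j)$.
  \item For $i=0,1$ one has
    $\max_t\dist\bigl(H_n(i,t),g_{x_i}(Y)\bigr)\to0$.
  \item For every $\epsilon>0$ there are $\delta\in(0,1)$ and maps
    $b_n:[0,1]\to[0,1]$ such that, for all large~$n$ and all
    $s,t,t'\in[0,1]$,
    \begin{displaymath}
      |b_n(t)-b_n(t')|\le\delta\quad\Longrightarrow\quad
      \norm{H_n(s,t)-H_n(s,t')}<\epsilon .
    \end{displaymath}
  \end{enumerate}
\end{lem}

\begin{proof}
  By Tietze's theorem, applied to each coordinate, $g$ extends to a map
  $\hat g:Q\times Q\to Q$.

  Since $\dim Z\le1$, there is a finite cover of~$Z$ by nonempty open
  sets of diameter less than~$1/n$, no three of which have a common
  point. Its nerve~$\Gamma_n$ is a finite graph, and a subordinate
  partition of unity gives a map $\rho_n:Z\to\Gamma_n$. Let
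  $\lambda_n:\Gamma_n\to Q$ send each vertex to a point of the
  corresponding open set and be affine on edges. Then
  $\norm{\lambda_n\rho_n(z)-z}<1/n$ for all $z\in Z$.

  A finite graph is an absolute neighborhood retract. Hence
  $\rho_n\circ g$ extends to a map~$h_n$ from a neighborhood of
  $X\times Y$ in $Q\times Q$ to~$\Gamma_n$. By compactness there is
  $0<e_n<1/n$ such that $h_n$ is defined and satisfies
  $\norm{\lambda_nh_n-\hat g}<1/n$ on $X_n\times Y_n$, where $X_n$
  and~$Y_n$ are the open $e_n$-neighborhoods of $X$ and~$Y$ in~$Q$.
  These neighborhoods are connected open subsets of the convex set~$Q$,
  so they are path connected. Choose a path~$\xi_n$ from $x_0$ to~$x_1$
  in~$X_n$ and a path~$\eta_n$ from $y_0$ to~$y_1$ in~$Y_n$.

  The map $(s,t)\mapsto h_n(\xi_n(s),\eta_n(t))$ sends~$D$ into one
  component of~$\Gamma_n$. Let $T_n$ be the universal cover of this
  component, let $G_n:D\to T_n$ be a lift, and let $\kappa_n$ be the
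  covering projection followed by~$\lambda_n$. Then
  \begin{equation}
    \label{eq:close}
    \bigl\lVert H_n(s,t)-\hat g\bigl(\xi_n(s),\eta_n(t)\bigr)\bigr\rVert<1/n
    \qquad\text{for all }(s,t)\in D.
  \end{equation}
  This gives~(1). Since $\dist(\eta_n(t),Y)<1/n$ and $\hat g$ is
  uniformly continuous, it also gives~(2).

  Let $\epsilon>0$. As $Y$ is arc-like and $g$ is uniformly continuous,
  there is a map $\beta:Y\to[0,1]$ such that
  $\norm{g(x,y)-g(x,y')}<\epsilon/2$ for all $x\in X$ and all
  $y,y'\in Y$ with $\beta(y)=\beta(y')$. Extend it to a map
  $\beta:Q\to[0,1]$. The continuous function
  \begin{displaymath}
    \Phi(x,y,y')=\dist(x,X)+\dist(y,Y)+\dist(y',Y)+|\beta(y)-\beta(y')|
  \end{displaymath}
  has no zero on the compact set
  \begin{displaymath}
    E=\bigl\{(x,y,y')\in Q^3\bigm|
    \norm{\hat g(x,y)-\hat g(x,y')}\ge\epsilon/2\bigr\}.
  \end{displaymath}
  Choose $\delta\in(0,1)$ with $\Phi>2\delta$ on~$E$, and put
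  $b_n=\beta\circ\eta_n$. Let $n$ be so large that $3/n\le\delta$ and
  $2/n\le\epsilon/2$. If $|b_n(t)-b_n(t')|\le\delta$, then $\Phi$ is at
  most~$2\delta$ at $(\xi_n(s),\eta_n(t),\eta_n(t'))$. This triple is
  therefore not in~$E$, and (3) follows from~\eqref{eq:close}.
\end{proof}

\begin{rem}
  \label{rem:uniform}
  The number~$\delta$ does not depend on~$n$, although the paths $\xi_n$
  and~$\eta_n$ may become arbitrarily complicated.
\end{rem}

\section{Existence of Arcs}
\label{sec:arcs}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
  Let $p\in g_{x_0}(Y)\setminus g_{x_1}(Y)$. Choose $y_0,y_1\in Y$ such
  that $g(x_0,y_0)=p$ and $q:=g(x_0,y_1)\ne p$, and take the trees and
  maps of Lemma~\ref{lem:approx}. Fix $r>0$ with
  \begin{displaymath}
    2r<\norm{p-q},\qquad 2r<\dist\bigl(p,g_{x_1}(Y)\bigr).
  \end{displaymath}
  After discarding finitely many~$n$ we have
  \begin{equation}
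    \label{eq:position}
    \norm{H_n(0,0)-p}<r,\qquad\norm{H_n(0,1)-p}>r,\qquad
    \dist\bigl(p,H_n(R)\bigr)>r.
  \end{equation}
  In particular $G_n(0,0)\ne G_n(0,1)$. Let $\gamma_n:[0,1]\to T_n$ be
  an injective path from the first of these points to the second, and
  put $c_n=\kappa_n\circ\gamma_n$. Let $\tau_n\in(0,1)$ be the least
  parameter with $\norm{c_n(\tau_n)-p}=r$, and set
  \begin{displaymath}
    M_n:=c_n\bigl([0,\tau_n]\bigr).
  \end{displaymath}

  The connected subset $G_n(L)$ of the tree~$T_n$ contains both ends
  of~$\gamma_n$, so it contains the whole image of~$\gamma_n$. Hence
  $M_n\subseteq H_n(L)$. By~(C1) we may pass to a subsequence along
  which $M_n$ converges to a continuum~$M$. Parts (1) and~(2) of
  Lemma~\ref{lem:approx} show that
  \begin{displaymath}
    p\in M\subseteq g_{x_0}(Y).
  \end{displaymath}
  Moreover, $M$ contains a point at distance~$r$ from~$p$. It remains to
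  show that $M$ is arcwise connected.

  Let $\epsilon>0$, take $\delta$ and~$b_n$ from
  Lemma~\ref{lem:approx}(3), and let $n$ be large. The set~$M_n$ lies in
  the closed ball of radius~$r$ about~$p$. By~\eqref{eq:position} it
  misses~$H_n(R)$, so $\gamma_n(\tau)\notin G_n(R)$ for
  $0<\tau<\tau_n$. Proposition~\ref{prop:parameter}, applied to $G_n$,
  $\gamma_n$ and~$b_n$, gives a nondecreasing function
  $\theta_n:(0,\tau_n)\to[0,3]$. Put $m=\lfloor3/\delta\rfloor+1$. The
  sets
  \begin{displaymath}
    I_{n,k}=\bigl\{\tau\in(0,\tau_n)\bigm|
    k\delta\le\theta_n(\tau)<(k+1)\delta\bigr\},\qquad 0\le k<m,
  \end{displaymath}
  are intervals, possibly empty or degenerate, and they
  cover~$(0,\tau_n)$. For $\sigma,\tau\in I_{n,k}$ the proposition
  provides $s$, $t$ and~$t'$ with
  \begin{displaymath}
    c_n(\sigma)=H_n(s,t),\qquad c_n(\tau)=H_n(s,t'),\qquad
    |b_n(t)-b_n(t')|\le\delta.
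  \end{displaymath}
  Lemma~\ref{lem:approx}(3) yields
  $\norm{c_n(\sigma)-c_n(\tau)}<\epsilon$. Taking the images of the
  closures of the nonempty intervals~$I_{n,k}$, with repetitions if
  necessary, we write
  \begin{displaymath}
    M_n=M_{n,1}\cup\dots\cup M_{n,m},
  \end{displaymath}
  where each $M_{n,k}$ is a continuum of diameter at most~$\epsilon$.

  The number~$m$ does not depend on~$n$. Along a further subsequence all
  $m$ sequences $(M_{n,k})_n$ converge, again by~(C1). Their limits are
  continua of diameter at most~$\epsilon$ whose union is~$M$. The
  continuum~$M$ was fixed before~$\epsilon$ was chosen, so (C3) applies
  and $M$ is arcwise connected.
\end{proof}

\section{Maps on Products}
\label{sec:products}

\begin{proof}[Proof of Theorem~\ref{thm:onevariable}]
  Let $g:X\times Y\to Z$ be a map. If every $g_x$ is constant, then $g$
  factors through~$X$. So assume that $g_{x_0}$ is not constant, and let
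  $x_1\in X$. We have to show that $g_{x_1}=g_{x_0}$.

  Suppose first that $Y$ is arc-like. Let $B\subseteq Y$ be a continuum
  on which $g_{x_0}$ is not constant. Since $B$ is arc-like and $Z$
  contains no arc, Theorem~\ref{thm:arcs}, applied to the restriction
  of~$g$ to $X\times B$, gives $g_{x_0}(B)\subseteq g_{x_1}(B)$. In
  particular $g_{x_1}$ is not constant on~$B$, and we may exchange $x_0$
  and~$x_1$. Thus
  \begin{equation}
    \label{eq:images}
    g_{x_0}(B)=g_{x_1}(B).
  \end{equation}
  Now let $y\in Y$, put $z=g_{x_0}(y)$ and let $B_0$ be the component of
  $g_{x_0}^{-1}(z)$ containing~$y$. It is a proper subcontinuum of~$Y$.
  By~(C2) there is, for each $k\ge1$, a continuum~$B_k$ which properly
  contains~$B_0$ and lies in its $1/k$-neighborhood. As $B_0$ is a
  component of the fiber, $g_{x_0}$ is not constant on~$B_k$.
  Equation~\eqref{eq:images} gives $g_{x_1}(y)\in g_{x_0}(B_k)$ for
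  all~$k$. These sets converge to $g_{x_0}(B_0)=\{z\}$, and so
  $g_{x_1}(y)=z$.

  If $Y$ is weakly chainable, choose a surjection $\pi:Y'\to Y$ from an
  arc-like continuum. The first case, applied to
  $g\circ(\id_X\times\pi)$, gives $g_{x_1}\circ\pi=g_{x_0}\circ\pi$ and
  hence $g_{x_1}=g_{x_0}$.

  Finally let $Y$ be the limit of weakly chainable
  subcontinua~$Y^{(k)}$. For large~$k$ the map $g_{x_0}$ is not constant
  on~$Y^{(k)}$, so it agrees with~$g_{x_1}$ there. The union of these
  subcontinua is dense in~$Y$, and the two maps agree everywhere.
\end{proof}

The first assertion of Corollary~\ref{cor:pseudohomotopy} is immediate.
For the second, apply the theorem to the evaluation map
$X\times Y\to Z$, where $X$ is the given continuum of maps.

\begin{exmp}
  \label{exmp:sharp}
  Let $X$ and~$Y$ be nondegenerate continua, and choose surjections
  $u:X\to[0,1]$ and $v:Y\to[0,1]$. If $\alpha:[0,1]\to Z$ is an
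  embedding, then $(x,y)\mapsto\alpha(u(x)v(y))$ depends on both
  variables. So arcs in~$Z$ have to be excluded. The compactum
  $P\times P$ contains no arc, and its identity map shows that the bound
  on the dimension of~$Z$ is needed too.
\end{exmp}

\begin{exmp}
  \label{exmp:powers}
  By induction on~$n$, every map $P^n\to P$ factors through one of the
  $n$ projections. Hence every map $P^n\to P^m$ has the form
  \begin{displaymath}
    (p_1,\dots,p_n)\mapsto
    \bigl(f_1(p_{i_1}),\dots,f_m(p_{i_m})\bigr)
  \end{displaymath}
  with indices $i_1,\dots,i_m\in\{1,\dots,n\}$ and self-maps
  $f_1,\dots,f_m$ of~$P$.
\end{exmp}

\section{Fixed Point Theorem}
\label{sec:fixed}

We prove the main implication of Theorem~\ref{thm:main} in a form which
also covers coincidences. A map $u:X'\to X$ is called universal if for
every map $f:X'\to X$ there is a point~$x$ with $f(x)=u(x)$. A space has
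the fixed point property if and only if its identity is universal.

\begin{thm}
  \label{thm:universal}
  Let $Y\in\W$ have dimension at most one, have the fixed point property
  and contain no arc. If $u:X'\to X$ is a universal map of continua,
  then
  \begin{displaymath}
    u\times\id_Y:X'\times Y\to X\times Y
  \end{displaymath}
  is universal.
\end{thm}

\begin{proof}
  Let $f=(f_1,f_2):X'\times Y\to X\times Y$ be a map. By
  Theorem~\ref{thm:onevariable} with $Z=Y$, the map~$f_2$ depends on
  only one variable.

  Suppose that $f_2(x,y)=\psi(y)$. Choose a fixed point~$y$ of~$\psi$.
  Since $u$ is universal, there is $x\in X'$ with $f_1(x,y)=u(x)$.

  Suppose that $f_2(x,y)=\varphi(x)$. Since $u$ is universal, there is
  $x\in X'$ with $f_1(x,\varphi(x))=u(x)$, and we put $y=\varphi(x)$.

  In both cases $f(x,y)=(u(x),y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
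  Taking $u=\id_X$ in Theorem~\ref{thm:universal} shows that (2)
  implies~(1).

  Assume~(1). With $X$ a point we see that $Y$ has the fixed point
  property. Suppose that $Y$ contains an arc~$A$. By Tietze's theorem
  $A$ is a retract of~$Y$. By~\cite{Knill} there is a continuum~$X$ with
  the fixed point property such that $X\times A$ does not have it. But
  $X\times A$ is a retract of $X\times Y$, and the fixed point property
  passes to retracts. This contradicts~(1).
\end{proof}

Corollary~\ref{cor:pseudoarc} follows, because an arc-like continuum
belongs to~$\W$, has dimension at most one and has the fixed point
property.

\begin{exmp}
  \label{exmp:countable}
  Let $X$ be a continuum with the fixed point property and let
  $Y_1,Y_2,\dots$ be arc-like continua without arcs. By induction each
  $X\times Y_1\times\dots\times Y_n$ has the fixed point property. The
  same then holds for $S=X\times\prod_{i\ge1}Y_i$. Indeed, choosing base
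  points in the~$Y_i$ gives retractions~$r_n$ of~$S$ onto copies of the
  finite products, and $r_n\to\id_S$ uniformly. For a map $f:S\to S$
  each $r_n\circ f$ has a fixed point~$z_n$, and every limit point of
  the sequence~$(z_n)$ is fixed by~$f$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BellamyKennedy}
D.~P. Bellamy and J.~A. Kennedy, \emph{Factorwise rigidity of products
  of pseudo-arcs}, Topology Appl. \textbf{24} (1986), 197--205.

\bibitem{BellamyLysko}
D.~P. Bellamy and J.~M. \L{}ysko, \emph{Factorwise rigidity of the
  product of pseudo-arcs}, Topology Proc. \textbf{8} (1983), 21--27.

\bibitem{Bing}
R.~H. Bing, \emph{Concerning hereditarily indecomposable continua},
Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem{CIL}
M.~E. Chac\'on-Tirado, A.~Illanes and R.~Leonel, \emph{Factorwise
  rigidity of embeddings of products of pseudo-arcs}, Colloq. Math.
\textbf{128} (2012), 7--14.

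\bibitem{Dyer}
E.~Dyer, \emph{A fixed point theorem}, Proc. Amer. Math. Soc.
\textbf{7} (1956), 662--672.

\bibitem{Hamilton}
O.~H. Hamilton, \emph{A fixed point theorem for pseudo-arcs and certain
  other metric continua}, Proc. Amer. Math. Soc. \textbf{2} (1951),
173--174.

\bibitem{Illanes}
A.~Illanes, \emph{Pseudo-homotopies of the pseudo-arc}, Comment. Math.
Univ. Carolin. \textbf{53} (2012), 629--635.

\bibitem{Knill}
R.~J. Knill, \emph{Cones, products and fixed points}, Fund. Math.
\textbf{60} (1967), 35--46.

\bibitem{Kuratowski}
K.~Kuratowski, \emph{Probl\`eme 49}, Fund. Math. \textbf{15} (1930),
356.

\bibitem{Lelek}
A.~Lelek, \emph{Disjoint mappings and the span of spaces}, Fund. Math.
\textbf{55} (1964), 199--214.

\bibitem{LewisProblems}
W.~Lewis, \emph{Continuum theory problems}, Topology Proc. \textbf{8}
(1983), 361--394.

\bibitem{LewisGroup}
W.~Lewis, \emph{Pseudo-arcs and connectedness in homeomorphism groups},
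Proc. Amer. Math. Soc. \textbf{87} (1983), 745--748.

\bibitem{Lopez}
W.~Lopez, \emph{An example in the fixed point theory of polyhedra},
Bull. Amer. Math. Soc. \textbf{73} (1967), 922--924.

\bibitem{Nadler}
S.~B. Nadler, Jr., \emph{Continuum theory: An introduction}, Marcel
Dekker, New York, 1992.

\bibitem{Pearl}
E.~Pearl (ed.), \emph{Problems from Topology Proceedings}, 2003,
arXiv:math/0312456.

\bibitem{Sobolewski}
M.~Sobolewski, \emph{Pseudo-contractibility of chainable continua},
Topology Appl. \textbf{154} (2007), 2983--2987.

\end{thebibliography}

\end{document}
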